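# Stable reduction of Ciani curves in every residue characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Ciani curve is a curve of genus 3 with an action of $V=C_2\times C_2$ whose three intermediate quotients have genus 1. We give closed formulas in the invariants of such a curve for the dual graph of its stable reduction and the thickness of every node. They hold in every residue characteristic, including 2. In residue characteristic 2, exactly 29 of the 42 types of stable curves of genus 3 occur, and we determine all components of positive genus.

## 1 Introduction

Let $(K,\nu)$ be a valued field of characteristic different from 2, with residue field $k$ of characteristic $p\ge0$. A curve $Y/K$ of genus at least 2 acquires a stable model over a finite extension. We write $\Gamma(Y)$ for the dual graph of its special fiber. Each vertex is weighted by the geometric genus of its component, and the edge of a node $xy=\pi$ has length $\nu(\pi)$, the *thickness* of the node. Forgetting the lengths gives the *reduction type*.

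In genus 2, Liu [11] expresses $\Gamma(Y)$ in terms of invariants for every $p$. For plane quartics, partial criteria in terms of the Dixmier–Ohno invariants are given in [10] and [3]. Schwegele, Stern and Wewers [13] give an algorithm that includes $p=2$ and succeeds exactly when the stable reduction is not hyperelliptic.

Bouw, Coppola, Kılıçer, Kunzweiler, Lorenzo García and Somoza [4] treat the 3-dimensional stratum $\mathcal M_{3,V}$ of Ciani curves for $p\ne2$. They find 13 reduction types, characterize them by valuations of invariants, and compute the invariants of the components. Conductors for $p>3$ are studied in [5]. The method of admissible covers used in [4] does not apply for $p=2$, where $Y\to Y/V$ has wild reduction.

This paper removes the hypothesis on $p$ and adds the thicknesses. Theorem 6 gives $\Gamma(Y)$ in a single table, valid for all $p$ and for both quartic and hyperelliptic curves. For $p=2$, Theorem 7 lists the 29 types that occur, and Theorem 8 gives the components. One new quantity $\theta$ is needed. Proposition 9 expresses it by polynomial invariants, and Example 11 shows that the valuations of the five invariants of [4] do not determine it. Ground fields of characteristic 2 are not treated.

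We project the skeleta of the three elliptic quotients to the Berkovich line and compute their relative position using points of order 3. The geometry of a single elliptic double cover is known from Cohen–Temkin–Trushin [6] and Yelton [14]; Lemmas 1 and 2 derive it in the form we need. Our coordinates on $\mathcal M_{3,V}$ are a version of the parametrization by three elliptic curves in [7] and [9].

### 1.1 Notation

| Symbol | Meaning |
|---|---|
| $K$ | complete and algebraically closed (this is no restriction), with $\operatorname{char}K\neq2$ |
| $\nu$ | a non-trivial real valuation of $K$ |
| $e$ | $\nu(2)$, so that $e>0$ exactly when $p=2$ |
| $\{i,j,l\}$ | the set $\{1,2,3\}$ |
| $\sigma_i$, $E_i$ | the involutions in $V$ and the quotients $Y/\langle\sigma_i\rangle$ |
| $X$ | $Y/V\simeq\mathbb P^1_K$ |
| $d$ | the path metric on the Berkovich tree of $X$ |

## 2 Stable reduction and Klein four-covers

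### 2.1 The set-up

On binary quadratic forms we use the $\mathrm{SL}_2$-invariant pairing
$$\langle \alpha x^2+\beta xz+\gamma z^2,\ \alpha' x^2+\beta' xz+\gamma' z^2\rangle=\beta\beta'-2\alpha\gamma'-2\alpha'\gamma .$$
It satisfies $4\operatorname{Res}(q,q')=\langle q,q'\rangle^2-\langle q,q\rangle\langle q',q'\rangle$. A form $q$ is *normalized* if $\langle q,q\rangle=1$. Its *axis* is the geodesic in $X^{\rm an}$ between its roots.

By Riemann–Hurwitz, each $\sigma_i$ is the inertia generator of two branch points of $Y\to X$. Let $q_i$ be a normalized form with these roots, so that $E_i$ is $y^2=q_jq_l$. Put
$$c_i=\langle q_j,q_l\rangle,\qquad s_i=64(c_i^2-1),\qquad D=\tfrac14\,(c_1^2+c_2^2+c_3^2-2c_1c_2c_3-1).$$
The triple $(c_i)$ is well defined up to permutations and changes of two signs. Every triple with all $c_i\ne\pm1$ occurs, since one can choose three forms with this Gram matrix. The Gram determinant is $-4D$. The canonical map is $(\sqrt{q_1}:\sqrt{q_2}:\sqrt{q_3})$, so $Y$ is hyperelliptic exactly when $D=0$.

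We use the following standard facts on Berkovich curves; see [1] and [6].

- A curve of positive genus has a *minimal skeleton*, the smallest connected subgraph containing all cycles and all points of positive genus. Its complement is a disjoint union of open discs. For $Y$ it is $\Gamma(Y)$. In genus 1 it is a point if $\nu(j)\ge0$ and a circle otherwise.
- A Galois cover is topologically the quotient by its group. It multiplies the length of a segment with constant stabilizer by the order of that stabilizer. At a point of type 2, the map of residue curves has degree equal to the order of the stabilizer.

### 2.2 The elliptic quotients

Let $q,q'$ be normalized forms without a common root, with axes $L,L'$. Put $c=\langle q,q'\rangle$, $s=64(c^2-1)$ and
$$P=\max\{0,-\tfrac12\nu(s)\},\quad N=\max\{0,\nu(s)-12e\},\quad r=\min\{e,\max\{0,\tfrac1{12}\nu(s)\}\}. \tag{1}$$
Thus $\nu(s)=12r-2P+N$.

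Let $h,h'$ be the distances to $L,L'$, and put $U=\{h\le2e\}$ and $U'=\{h'\le2e\}$. Let $E$ be the curve $y^2=qq'$. The image $S\subset X^{\rm an}$ of its minimal skeleton is its *shadow*. We regard a point as its own end. We say that $E$ *splits* at $\xi\in X^{\rm an}$ if $\xi$ has two preimages. The non-split locus is closed.

After a change of coordinates in $\mathrm{SL}_2(K)$,
$$q'=xz,\qquad q=\bigl(x+\tfrac{c-1}2z\bigr)\bigl(x+\tfrac{c+1}2z\bigr), \tag{2}$$
which gives $j(E)=(s+256)^3/s^2$.

The three involutions of $X$ that permute the branch points in pairs lift to $E$, so they preserve $S$. Let $\iota$ be the one that exchanges the roots of $q$ and exchanges the roots of $q'$.

**Lemma 1.**

1. *We have $d(L,L')=\max\{0,4e-\frac12\nu(s)\}=\max\{0,e-\nu(c-1)\}$. If $\nu(s)\ge8e$, then $L\cap L'$ has length $\nu(s)-8e$.*
2. *If $0\le\nu(s)\le12e$, then $S$ is a point at which $h=h'=2(e-r)$.*
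3. *If $\nu(s)\le0$, then $U\cap U'$ has at most one point, and $S$ is the shortest path from $U$ to $U'$. Its length is $P$.*
4. *If $\nu(s)\ge12e$, then $S$ is $L\cap L'$ shortened by $2e$ at each end. Its length is $N$.*

*Proof.* In (2) the roots of $q$ have difference 1 and product $s/256$. This gives (1).

The formula for $j(E)$ shows that $E$ has good reduction exactly when $0\le\nu(s)\le12e$. In this case take a ramification point as origin and a Weierstrass equation with unit discriminant $\Delta$. Then $S$ is the Gauss point, and the branch points are the roots of the primitive form
$$F=z(4x^3+b_2x^2z+2b_4xz^2+b_6z^3),\qquad \operatorname{disc}F=2^8\Delta .$$
By symmetry $h=h'$ at $S$. A normalized form has Gauss valuation equal to minus the distance to its axis. Hence $F=\gamma qq'$ with $\nu(\gamma)=2h$. From $\operatorname{disc}F=\gamma^6(s/256)^2$ we get $h=2e-\nu(s)/6$. This proves (2). Together with (1) and $\iota(S)=S$, it also proves (3) and (4) for $\nu(s)=0$ and $\nu(s)=12e$.

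Otherwise $E$ is a Tate curve and $S$ is a segment. Each end $\xi_0$ of $S$ is the Gauss point of the Tate equation for a suitable ramification point as origin. Here $F=z(4x^3+x^2z+4a_4xz^2+4a_6z^3)$. Its roots are $\infty$, one root of valuation $-2e$, and two roots of positive valuation. So $\xi_0$ lies on the middle edge of the tree spanned by the branch points, at distance $2e$ from an end of that edge. With (1), this proves (3) and (4). ∎

In particular $h+h'$ is constant on $S$. Define
$$G(\xi)=(h+h')(\xi)-(h+h')(S)-d(\xi,S).$$

**Lemma 2.** *The curve $E$ splits in the interior of $S$ and not at its ends. For $\xi\notin S$, it splits at $\xi$ if and only if $G(\xi)>0$. In that case the split points on the path from $S$ to $\xi$ form a terminal interval of length $G(\xi)$. Otherwise $E$ splits nowhere on this path.*

*If $\nu(s)\le0$, then $E$ splits exactly outside $U\cup U'$.*

*Proof.* The first statement holds because $-1$ reflects the skeleton. If the path starts in the interior of $S$, it is split throughout and $G(\xi)=d(\xi,S)$.

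Suppose that it starts at an end $\xi_0$, and use the Weierstrass equation above. Choose $R\in E(K)$ with $2R\neq0$ such that the path from $\xi_0$ to $x(R)$ passes through $\xi$. Then $R$ has smooth reduction. Let $E_t$ be the subgroup of the formal group on which the parameter has valuation at least $t$. The path from the skeleton to $R$ consists of the discs $R+E_t$. Such a disc is fixed by $-1$ exactly when $2R\in E_t$. Lengths are doubled on the fixed part, so the non-split part of the path to $x(R)$ is the closed initial interval of length $\max\{0,-\nu(x(2R))\}$.

The denominator of the duplication formula is $F$. Modulo the maximal ideal it has no zero in common with the numerator, except at the node. So this length is $\nu(F(x(R)))$, evaluated on primitive coordinates. This is the sum, over the four branch points $b$, of the length shared by the paths from $\xi_0$ to $x(R)$ and to $b$.

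Along the path, $G$ has slope $1-n$, where $n$ is the number of branch points ahead. If no branch point lies beyond $\xi$, the sum is therefore $d(\xi,S)-G(\xi)$. Otherwise the sum is at least $d(\xi,S)$, and $G(\xi)\le0$. This proves the criterion.

If $\nu(s)\le0$, then one of $h,h'$, say $h'$, has slope 1 along the whole path. Hence $G(\xi)$ is the increase of $h$ along the path. The last statement now follows from Lemma 1(3). ∎

For $p=2$, put $\psi(T)=T^4-6T^2+8cT-3$. If $\psi(m)=0$ and $u=m^2-1$, then
$$u^4-8u^3=s(u+1),\qquad \psi(m+T)=T^4+4mT^3+6uT^2+\frac{3u^2}{m}\,T. \tag{3}$$
Moreover $q^*=2(q'-mq)/u$ is normalized. We call $m$ *admissible* if $\nu(u)=3r$.

Let $S^\circ=S$ if $\nu(s)\ge0$, and let $S^\circ$ be the end of $S$ in $U'$ otherwise. In both cases $h'=2(e-r)$ on $S^\circ$.

**Lemma 3.** *Let $p=2$. An admissible root $m$ exists, and any such root has $\nu(m)=P$. The axis $L^*$ of $q^*$ has distance $e-r$ from $S^\circ$, and contains $S^\circ$ if $r=e$. The set $L^*\setminus S^\circ$ lies in open discs that are attached to $S^\circ$ and contain no branch point of $E$.*

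*Proof.* Use (2), with origin at $\infty$, and let $Q=(0,0)$. The 2-isogeny with kernel $\langle Q\rangle$ is given on abscissas by $q/q'$. Its target is $y^2=T(T^2-2cT+1)$, whose 3-division polynomial is $-T^4\psi(1/T)$. So the roots $m$ correspond to the pairs $\pm R$ of points of order 3 of $E$, and the roots of $q^*$ are $x(R)$ and $x(R+Q)=\iota(x(R))$.

Pass to the Weierstrass equation from the proof of Lemma 1, with the same origin. Its Gauss point $\xi_0$ lies in $S^\circ$. Suppose that $R$ has smooth reduction. This holds for all four pairs if $E$ has good reduction, and for exactly one pair otherwise. The reduction of $R$ has order 3, so $x(R)$ lies in a disc without branch points attached to $\xi_0$.

If $r<e$, then $\nu(x(Q))=-h'(\xi_0)=-2(e-r)$. Thus $Q$ lies in the formal group, with parameter of valuation $e-r$. The residue disc of $R$ contains $R+Q$ and is mapped isometrically by $x$. Hence $L^*$ lies in its image, at distance $e-r$ from $\xi_0$. In particular $d(L^*,L)=3(e-r)+P$.

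If $r=e$, then $Q$ does not reduce to the origin. The discs containing $x(R)$ and $\iota(x(R))$ are then different, and are attached to the ends of $S$. Hence $L^*\cap L=S$.

One computes $\langle q^*,q\rangle=-(m^2+3)/(4m)$, so $64(\langle q^*,q\rangle^2-1)=4s/u^2$. Lemma 1(1), applied to $q^*$ and $q$, now gives $\nu(u)=3r$ in both cases.

For a Tate curve, the Newton polygon of the first equation in (3) has only one root of valuation $3r$. So there are no other admissible roots. Finally, $m$ is a unit if $\nu(s)\ge0$, since $\psi$ is then integral. If $\nu(s)<0$, then $sm^2=u^3(u-8)$ gives $\nu(m)=P$. ∎

### 2.3 From the shadows to the dual graph

Let $L_i$ be the axis of $q_i$, let $h_i$ be the distance to $L_i$, and let $U_i=\{h_i\le2e\}$. Write $S_i,G_i,\iota_i,P_i,N_i,r_i,\psi_i$ for the objects attached to $E_i$. Let $H$ be the convex hull of $S_1\cup S_2\cup S_3$. Subdivide it so that the ends of the $S_i$ are vertices and splitting is constant on open edges.

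**Lemma 4.**

1. *On an edge of $H$ of length $\lambda$, either none, one or all of the $E_i$ split. Its preimage consists respectively of one edge of length $\lambda/4$, two of length $\lambda/2$, or four of length $\lambda$.*
2. *The curve $E_i$ is non-split at a vertex exactly when the vertex is an end of $S_i$ or of an edge on which $E_i$ is non-split. The stabilizer above any point is the intersection in $V$ of the groups $\langle\sigma_i\rangle$ for which $E_i$ splits there.*
3. *The genera of the points above $\xi$ add up to the number of $i$ with $S_i=\{\xi\}$.*
4. *The preimage of $H$ contains $\Gamma(Y)$.*

*Proof.* The curve $E_i$ splits exactly when the stabilizer lies in $\langle\sigma_i\rangle$. With Lemma 2, this gives (1) and (2).

For (3), decompose $H^1(\,\cdot\,,\mathbb Q_\ell)$, $\ell\ne p$, of the disjoint union of the residue curves above $\xi$ into characters of $V$, as in the Kani–Rosen decomposition [8]. The $\sigma_i$-invariants give the corresponding space for $E_i$, because purely inseparable maps preserve $H^1$. The $V$-invariants vanish.

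The same decomposition shows that the first Betti number of the preimage of $H$ is the number of $S_i$ of positive length. This preimage is connected, since no $E_i$ splits over all of $H$. Its total genus is 3, which gives (4). ∎

Since $H$ is a tree, the cover has a section over it. So Lemma 4 determines $\Gamma(Y)$ from $H$, the $S_i$, and the splitting on the edges.

These rules are compatible with contracting a subtree $H_0$ to a point. The components above $H_0$ correspond to the cosets of the group generated by its stabilizers, and this is the stabilizer that (2) assigns to the new vertex. By the character decomposition, their total genus is the number of $S_i$ contained in $H_0$. We may therefore allow edges of length zero when describing $H$.

## 3 The classification

### 3.1 Invariants

Put $\nu_i=\nu(s_i)$, and number the involutions so that
$$\nu_1\le\nu_2\le\nu_3 .$$
The numbers $P_i,N_i,r_i$ are given by (1). Define
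$$\delta=\tfrac12\max\{0,\ \nu_1+\nu_3-16e-\nu(D)\}.$$
If $p\ne2$, put $\theta=0$. If $p=2$, choose roots $m_i$ of $\psi_i(T)=T^4-6T^2+8c_iT-3$ such that $u_i=m_i^2-1$ has valuation $3r_i$, and put
$$\theta=\min\{\nu(\psi_2(m_1m_3)),\ 6r_1+2r_3\}.$$
We use $\theta$ only when $\nu_3>0$. Lemma 12 shows that it is then independent of the chosen roots.

For the quartic $Ax^4+By^4+Cz^4+ay^2z^2+bx^2z^2+cx^2y^2=0$, put $\Delta_a=a^2-4BC$, and similarly $\Delta_b,\Delta_c$. The invariants of [4] are
$$I_3=ABC,\qquad I_3''=Aa^2+Bb^2+Cc^2-abc-4ABC,\qquad I_6=\Delta_a\Delta_b\Delta_c,$$
together with $I_3'$ and $I$, defined by
$$(T-A\Delta_a)(T-B\Delta_b)(T-C\Delta_c)=T^3-I_3'T^2+IT-I_3I_6. \tag{4}$$
The Gram matrix of the coordinates $x^2,y^2,z^2$ on the conic $X$ is proportional to the matrix of the dual conic. Hence, up to numbering, $c_1=(bc-2Aa)/(\sqrt{-\Delta_b}\sqrt{-\Delta_c})$, and cyclically. It follows that
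$$D=I_3''^2/I_6,\qquad\text{and the } s_i \text{ are the roots of (4) multiplied by } 256\,I_3''/I_6 . \tag{5}$$
Thus the valuations of these five invariants determine the $\nu_i$, $\nu(D)$ and $\delta$.

For the hyperelliptic curve $y^2=x^8+ax^6+bx^4+ax^2+1$, the same calculation gives the triple $\bigl(\frac{b-6}{\lambda\mu},\frac{a-4}{2\mu},\frac{a+4}{2\lambda}\bigr)$, where $\lambda^2=b+2+2a$ and $\mu^2=b+2-2a$.

### 3.2 Main results

A *tail* $[t,n]$ is an edge of length $t$ ending in a loop of length $n$. We use the five trivalent graphs of genus 3.

- $\mathrm{Tet}(a,b;c,c')$ is the complete graph on four vertices. Its pairs of opposite edges have lengths $(a,a)$, $(b,b)$ and $(c,c')$.
- $\mathrm{Sq}(a,b;c,c')$ is a square with two opposite sides doubled. These have lengths $(a,a)$ and $(b,b)$, and the other sides have lengths $c,c'$.
- $\mathrm{Tri}(a,b;\tau)$ is a triangle with one side doubled, of lengths $(a,a)$. The other two sides have length $b$, and the tail $\tau$ is attached where they meet.
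- $\mathrm{Cyc}(a,a';\tau,\tau')$ has two vertices joined by edges of lengths $a,a'$, with one tail at each.
- $\mathrm{Star}(\tau,\tau',\tau'')$ has three tails attached to one vertex.

All vertices have genus 0. Edges of length zero are then contracted, and contracting a loop raises the genus of its vertex by one.

**Theorem 6.** *Let $Y$ be a Ciani curve over $K$. For every residue characteristic, $\Gamma(Y)$ is given by Table 1, where $t=\theta/2-4r_1$.*

**Table 1.** The cases of Theorem 6.

| | Conditions | $\Gamma(Y)$ |
|---|---|---|
| (a) | $\nu_3\le0$, $\kappa:=P_2+P_3-P_1\ge0$ | $\mathrm{Tet}(P_1+P_2-P_3,\,P_1+P_3-P_2;\,\kappa,\kappa)$ |
| (b) | $\nu_3\le0$, $\kappa<0$ | $\mathrm{Sq}(2P_2,2P_3;\,-\kappa/2,-\kappa/2)$ |
| (c) | $\nu_1<\nu_2\le0<\nu_3$ | $\mathrm{Tri}(2P_2,\frac{P_1-P_2}2;\,[r_3,N_3])$ |
| (d) | $\nu_1\le0<\nu_2$ | $\mathrm{Cyc}(\frac{P_1}2,\frac{P_1}2;\,[r_2,N_2],[r_3,N_3])$ |
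| (e) | $0<\nu_1<12e$, $\theta<8r_1$ | $\mathrm{Star}([r_i-\theta/8,N_i]_{i=1,2,3})$ |
| (f) | $\nu_1=\nu_2\le0<\nu_3$; or $0<\nu_1<12e$, $\theta\ge8r_1$ | see the two subcases |
| (f.i) | (f), and $t<r_3-r_1$ or $N_3=0$ | $\mathrm{Star}([t,2P_1],[t,2P_1],[r_3-r_1-t,N_3])$ |
| (f.ii) | (f), $t=r_3-r_1$, $N_3>0$ | $\mathrm{Cyc}(\frac{N_3}2+\delta,\frac{N_3}2-\delta;\,[t,2P_1],[t,2P_1])$ |
| (g) | $\nu_1>0$, $\nu_1\ge12e$, $\nu(D)=0$ | $\mathrm{Star}([e/2,N_i]_{i=1,2,3})$ |
| (h) | $\nu_1>0$, $\nu_1\ge12e$, $\nu(D)>0$ | see the two subcases |
| (h.i) | (h), $\nu_1<\nu_2$ | $\mathrm{Tet}(N_1,N_1;\,N_2-N_1,N_3-N_1)$ |
| (h.ii) | (h), $\nu_1=\nu_2$ | $\mathrm{Sq}(N_1,N_1;\,\frac{N_3-N_1}2+\delta,\frac{N_3-N_1}2-\delta)$ |

In particular, every separating node has thickness at most $\nu(2)$. For $e=0$ the table yields the 13 types of [4].

We name the types as in [2] and [13]. A digit is a component of that geometric genus, and `n` is a self-intersection. The letters `e` and `m` are smooth and nodal tails of genus 1. The symbols `=`, `---` and `----` stand for two, three and four intersection points, and `Z` abbreviates `0=0`. The type `BRAID` is the complete graph on four vertices, and `CAVE` arises from it by contracting one edge.

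**Theorem 7.** *Let $p=2$. The reduction types of Ciani curves are exactly the 29 types in Table 2. The reduction is good if and only if $\nu_1=\nu_2=\nu_3$ and one of the following holds:*

- $\nu_1=0$;
- $0<\nu_1<12e$ *and* $\nu(m_1m_2m_3-1)\ge\nu_1/6$;
- $\nu_1=12e$ *and* $\nu(D)>0$.

**Table 2.** Reduction types for $p=2$.

| Case | Types |
|---|---|
| (a) | `3`, `1nn`, `0----0`, `BRAID` |
| (b) | `1=1`, `Z=1`, `Z=Z` |
| (c) | `1=0e`, `1=0m`, `Z=0e`, `Z=0m` |
| (d) | `1ee`, `1me`, `1mm`, `0e=0e`, `0m=0e`, `0m=0m` |
| (e) or (g) | `0eee`, `0mee`, `0mme`, `0mmm` |
| (f.i) | `3`, `2e`, `2m`, `0nne`, `0nnm`, `1ee`, `1mm`, and the previous row |
| (f.ii) | `0nee`, `0nmm`, `0e=0e`, `0m=0m` |
| (h) | `3`, `2n`, `1nn`, `1=1`, `0----0`, `Z=Z`, `CAVE`, `BRAID` |

Four types that occur for $p\ne2$ do not occur for $p=2$. In the terminology of [4] they are Looop, Winky Cat, Garden and Cat.

By Lemma 4(3), each component of positive genus lies above a shadow $S_i$ with $P_i=N_i=0$. Write $\bar\jmath_i\in k$ for the reduction of $(s_i+256)^3/s_i^2$.

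**Theorem 8.** *Let $p=2$, and let $Z$ be the normalization of a component of positive genus above $S_i$.*

1. *Suppose that $g(Z)=1$. If $V$ moves $Z$, then $j(Z)=\bar\jmath_i$. If $V$ preserves $Z$, then $j(Z)=\bar\jmath_i^{\,2}$ in cases (a), (b), (h), and in case (c) for $i=2$. In the remaining cases $j(Z)=\bar\jmath_i^{\,1/2}$.*
2. *Suppose that $g(Z)\ge2$. Then $Z$ is given by $y_1^2+y_1=g_1(x)$ and $y_2^2+y_2=g_2(x)$, as in the following table. In its last row $\pi_i^3=u_i^2$.*

| Conditions | Equations |
|---|---|
| $g(Z)=2$, $\nu_1\in\{0,12e\}$ | $g_i=\bar\jmath_i^{\,-1/2}x+1/x$ |
| $g(Z)=3$, $\nu_1=0$ | $g_1=\frac{a_2}{x+1}+a_3x$, $\ g_2=\frac{a_1}x+a_3x$, where $a_ja_l=\bar\jmath_i^{\,-1/2}$ |
| $g(Z)=3$, $\nu_1=12e$ | $g_i=a_ix+b_i/x$, where $\sum_{i=1}^3 a_i=\sum_{i=1}^3 b_i=0$ and $a_ib_i=\bar\jmath_i^{\,-1/2}$ |
| $0<\nu_1<12e$ | $g_1=x^3$, $\ g_2=(\omega x+\beta)^3$, where $\omega$ and $\beta^2$ are the reductions of $\pi_2/\pi_1$ and $\psi_3(m_1m_2)/(\pi_1^3\pi_2)$ |

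Curves of genus 3 with such an action in characteristic 2 were studied by Nart and Ritzenthaler [12].

To express $\theta$ without choosing roots, put
$$\Phi(T)=\prod_{i<j}\ \prod_{\psi_i(m)=0}\ \prod_{\psi_j(m')=0}\bigl(T-\psi_l(mm')\bigr),\qquad \Xi=\prod_{i\ne j}(8c_j)^4\,\psi_l(c_i/c_j).$$
Both are polynomial in the $c_i$ and invariant under permutations and changes of two signs. So $\Xi$ and the coefficients of $\Phi$ are polynomials in $D$ and the elementary symmetric functions of the $s_i$.

**Proposition 9.** *Let $p=2$.*

1. *If $0<\nu_1<12e$, then $\theta=\min\{\varphi,6r_1+2r_3\}$, where $\varphi$ is the 24th smallest of the valuations of the 48 roots of $\Phi$.*
2. *If $\nu_1=\nu_2\le0<\nu_3$, then*
$$\theta=\min\{2r_3,\tfrac14\nu(\psi_3(c_1/c_2))\}=\min\{2r_3,\tfrac18(\nu(\Xi)-12\nu_1)\}.$$

Thus every entry of Table 1 is a piecewise linear function of $e$ and the valuations of finitely many explicit invariants.

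**Example 10.** Normalize $e=1$.

- The Fermat quartic has $c_i=0$, $\nu_i=6$ and $\theta=3$. By case (e), its type is `0eee` and all three thicknesses are $1/8$.
- The curve $2x^4+2y^4+15z^4-11y^2z^2-11x^2z^2+3x^2y^2=0$ of [7] has $(\nu_i)=(12,13,13)$ and $\nu(D)=8$. By case (h.i), its type is `1nn` and both thicknesses are 1.
- The example of [13, §4.1] is isomorphic to $4x^4+y^4-4z^4-y^2z^2+x^2y^2=0$. It has $(\nu_i)=(10,10,14)$, $\theta=7$ and $\delta=1$. By case (f.ii), its type is `0nee`, with thicknesses $2,\frac16,\frac16$.

**Example 11.** Take $e=1$ and $(c_1,c_2,c_3)=(\tau/8,1/8,0)$, where either $\tau=1$ or $\tau^4-6\tau^2-3=0$. In both cases $\nu(D)=-7$, and the elementary symmetric functions of the $s_i$ have valuations $1,0,6$. By (5), the two curves have the same valuations of $I_3,I_3',I_3'',I_6,I$ after scaling. Proposition 9 gives $\theta=3/4$ and $\theta=1$ respectively, so their types are `0eee` and `1ee`.

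## 4 Proofs of main results

### 4.1 The relative position of the shadows

**Lemma 12.** *Let $p=2$, $\nu_i\le\nu_j$ and $\nu_j>0$. Put $\theta_{ij}=\min\{\nu(\psi_l(m_im_j)),\,6r_i+2r_j\}$. Then*
$$d(S_i,S_j)=4r_i+4r_j-\theta_{ij}.$$
*If moreover $\nu_i\le0$ and $\nu_i<\nu_l$, then $\theta_{ij}=0$.*

*Proof.* Apply Lemma 3 to $E_i$ and $E_j$, both with $q'=q_l$. We obtain the forms
$$q_i^*=2(q_l-m_iq_j)/u_i,\qquad q_j^*=2(q_l-m_jq_i)/u_j,$$
with axes $L_i^*,L_j^*$. Put $\lambda=d(S_i,S_j)$. Since $S_j\subset U_l$, we have $\lambda=d(S_i^\circ,S_j)$. The function $h_l$ equals $2(e-r_i)$ on $S_i^\circ$ and $2(e-r_j)$ on $S_j$. Therefore
$$\lambda\ge2(r_j-r_i),\qquad d(L_i^*,L_j^*)\le\lambda+(e-r_i)+(e-r_j). \tag{6}$$

At least one of these is an equality. Indeed, the second is an equality unless $\lambda=0$ or one of $S_i^\circ,S_j$ lies in one of the discs that Lemma 3 attaches to the other. In such a disc $h_l$ increases with slope 1. So in these exceptional cases the first inequality is an equality.

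Define
$$\Psi(m,m')=(m^2-m'^2)^2-4(m^2+m'^2)+8c_l\,mm'.$$
With $u=m^2-1$ and $u'=m'^2-1$, we have the polynomial identity
$$\Psi(m,m')=\psi_l(mm')-uu'(uu'+2u+2u'). \tag{7}$$
Write $\Psi=\Psi(m_i,m_j)$. By (7), $\theta_{ij}=\min\{\nu(\Psi),6r_i+2r_j\}$.

Substituting $8c_im_i=3+6m_i^2-m_i^4$, and likewise for $j$, gives $\langle q_i^*,q_j^*\rangle-1=\Psi/(2u_iu_j)$. By Lemma 1(1),
$$d(L_i^*,L_j^*)=\max\{0,\ 2e+3r_i+3r_j-\nu(\Psi)\}.$$
So (6) shows that $4r_i+4r_j-\lambda$ is at most $6r_i+2r_j$ and at most $\nu(\Psi)$. If the first bound is strict, then $\lambda>0$ and the second bound is an equality. This proves the formula.

Under the additional hypotheses, $\nu(8c_lm_i)>0$ and $m_j$ reduces to 1. Then $\psi_l(m_im_j)$ has the same reduction as the unit $u_i^2$. ∎

**Lemma 13.** *Suppose that $0<\nu_1<12e$, and put $w=m_1m_2m_3$. If $\theta<8r_1$, then $\theta_{12}=\theta_{13}=\theta_{23}=4\nu(w-1)$. Otherwise $\nu(w-1)\ge2r_1$, $\nu(u_1+u_2+u_3)>3r_1$, $\nu_1=\nu_2$ and $S_1=S_2$.*

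*Proof.* By (3), every root of $\psi_l$ differs from $m_l$ by an element of valuation at least $2r_l$. The same holds for $1/m_l$. Factoring $\psi_l$ gives
$$\min\{\nu(\psi_l(mm')),\,8r_1\}=4\min\{\nu(w-1),\,2r_1\} \tag{8}$$
for each $l$ and all roots $m$ of $\psi_i$ and $m'$ of $\psi_j$. This proves the first statement.

If $\theta\ge8r_1$, then (8) gives $\nu(w-1)\ge2r_1$. Since $0<r_1<e$,
$$\nu(w^2-1)\ge2r_1+\min\{2r_1,e\}>3r_1 .$$
As $w^2=\prod(1+u_i)$, we get $\nu(u_1+u_2+u_3)>3r_1$. This forces $r_2=r_1$. Now $\theta_{12}=8r_1$, and Lemma 12 shows that the points $S_1$ and $S_2$ coincide. ∎

**Lemma 14.** *For every $p$, the involutions $\iota_1$ and $\iota_3$ reflect $L_2$ in two points at distance $\delta$.*

*Proof.* Take $q_2=xz$, $q_3=\alpha x^2+c_1xz+\gamma z^2$ and $q_1=\alpha'x^2+c_3xz+\gamma'z^2$. Then $\iota_1(x)=\gamma/(\alpha x)$ and $\iota_3(x)=\gamma'/(\alpha'x)$. The distance is therefore $|\nu(\rho)|/2$, where $\rho=\alpha\gamma'/(\alpha'\gamma)$.

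One has $D=(\alpha\gamma'-\alpha'\gamma)^2$ and $s_1s_3=2^{16}\alpha\gamma\alpha'\gamma'$. Hence $\rho+\rho^{-1}-2=2^{16}D/(s_1s_3)$, and $|\nu(\rho)|=2\delta$. ∎

### 4.2 Proof of Theorem 6

In each case we describe $H$ and the splitting on its edges. Lemma 4 then gives the graph in Table 1, after suppressing vertices of genus 0 and valence 2. Recall that the sets $U_i$ are convex, and that $S_i\subset U_j\cap U_l$ when $\nu_i\ge0$.

**Cases (a) and (b).** Each $S_i$ is the shortest path from $U_j$ to $U_l$.

Suppose first that for every $i$ the paths $S_j$ and $S_l$ meet $U_i$ in the same point. Then $H$ is a tripod with legs of lengths $(P_j+P_l-P_i)/2$, so $\kappa\ge0$. Each leg lies in two shadows, so all three curves split on it. The end of the $i$-th leg has stabilizer $\langle\sigma_i\rangle$. This gives (a).

Otherwise some $S_i$ consists of $S_j$, a segment of positive length in $U_i$, and $S_l$. Then $P_i>P_j+P_l$, so $i=1$ and the middle segment has length $-\kappa$. All three curves split on $S_2$ and $S_3$. By Lemma 2, only $E_1$ splits on the middle segment. This gives (b).

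**Case (c).** The set $U_1\cup U_2$ is convex, since $S_3\subset U_1\cap U_2$. As $P_2<P_1$, the shortest path from $U_3$ to this set is $S_2$. Hence $S_1$ consists of $S_2$ followed by a segment in $U_1$ of length $P_1-P_2$, ending at a point $\xi\in U_1\cap U_2$. All three curves split on $S_2$, and only $E_1$ splits on the second segment.

It follows that $E_3$ is non-split at $\xi$, and hence on the path from $S_3$ to $\xi$. In particular this path starts at an end of $S_3$. The curves $E_1$ and $E_2$ are non-split on the path and on $S_3$, since both lie in $U_1\cap U_2$.

The path has length $4r_3$. For $p=2$ this is Lemma 12, and for $p\ne2$ it holds because $S_3=U_1\cap U_2$. This gives (c).

**Case (d).** The shadows $S_2\subset U_3$ and $S_3\subset U_2$ are joined to the two ends of $S_1$ by paths of lengths $4r_2$ and $4r_3$. For $p=2$ this is Lemma 12. For $p\ne2$, the axis $L_1$ meets $L_2$ and $L_3$, so it contains $S_1$ and both lengths vanish.

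We use the following observation, here and in case (e).

(∗) *If $S_i$ has positive length and $E_l$ is non-split on it, or if $S_i$ is a point and $S_l\neq S_i$, then $E_j$ is non-split on $S_i$.*

In the first situation this follows from Lemma 4(1). In the second, splitting of $E_j$ would give several conjugate points of total genus 1, by Lemma 4(3), which is impossible.

Now $E_1$ is non-split on $U_2\cup U_3$. By (∗), $E_3$ is non-split on $S_2$ and $E_2$ is non-split on $S_3$. By Lemma 2, the connecting paths start at ends of the shadows, and within $H$ each $E_i$ splits only in the interior of $S_i$. This gives (d).

For the remaining cases we need a second observation.

(∗∗) *If $\nu_i,\nu_j\ge0$ and $r_i\le r_j$, then $E_i$ is non-split on $S_j\setminus S_i$.*

Indeed, $h_j$ is 1-Lipschitz, so for $\xi\in S_j$ we have $G_i(\xi)\le h_l(\xi)-h_l(S_i)=2(r_i-r_j)\le0$.

**Case (e).** By Lemmas 12 and 13, $d(S_i,S_j)=4r_i+4r_j-\theta$ for all $i\ne j$. These distances are positive and satisfy the strict triangle inequalities. So the shadows are attached to the ends of a tripod with legs of lengths $4r_i-\theta/2$.

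By (∗∗), $E_i$ is non-split on $S_j$ for $i<j$. Since $S_1$ is a point, (∗) gives the same for $i>j$. By Lemma 2, each $S_i$ is attached at one of its ends, and within $H$ the curve $E_i$ splits only in the interior of $S_i$. This gives (e).

**Case (f).** Here $S_1=S_2$. For $\nu_1>0$ this is Lemma 13. For $\nu_1\le0$, both are the shortest path from $U_3$ to the convex set $U_1\cup U_2$. All three curves split in the interior of $S_1$.

Let $\xi$ be the end of $S_1$ in $U_1\cap U_2$. Then $h_1(\xi)=h_2(\xi)=2(e-r_1)$ and
$$d(\xi,S_3)=4r_1+4r_3-\theta .$$
For $p=2$ this is Lemma 12, and for $p\ne2$ both sides vanish. The curves $E_1$ and $E_2$ are non-split on $S_3$ and on the path from $\xi$ to $S_3$, by Lemma 2 and (∗∗). Further,
$$G_3(\xi)=4(r_3-r_1)-d(\xi,S_3)=\theta-8r_1=2t .$$
We have $t\ge0$: for $p=2$ and $\nu_1\le0$ this holds because $8c_2m_1$ is a unit, so that $\psi_2(m_1m_3)$ is integral.

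Thus the path from $S_3$ to $\xi$ consists of a part of length $4(r_3-r_1-t)$ on which no curve splits, followed by a part of length $2t$ on which only $E_3$ splits. If the first part has positive length, or if $N_3=0$, the path starts at an end of $S_3$. This gives (f.i).

Otherwise $S_3\subset L_2$ and $d(\xi,S_3)=2(e-r_1)=h_2(\xi)$. So the path starts at the projection of $S_1$ to $L_2$, which is fixed by $\iota_1$. The midpoint of $S_3$ is fixed by $\iota_3$. By Lemma 14, the starting point divides $S_3$ into parts of lengths $N_3/2\pm\delta$. This gives (f.ii).

**Cases (g) and (h).** The segments $J_i=L_j\cap L_l$ have lengths $4e+N_i>0$. Any two of them meet in $J=L_1\cap L_2\cap L_3$. This set is non-empty, since pairwise intersecting subtrees have a common point.

A normalized form orients its axis, by transport from $xz$ under $\mathrm{SL}_2$. By (2), $\nu(c_i-1)>e$ if the orientations of $L_j$ and $L_l$ agree on $J_i$, and $\nu(c_i+1)>e$ otherwise. We also have
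$$c_1c_2c_3=1+\tfrac1{128}(s_1+s_2+s_3)-2D,$$
where the middle term has valuation greater than $e$. Hence $D$ reduces to 0 if the number of disagreements is even, and to 1 if it is odd.

If $J$ is a point, the $J_i$ are the legs of a tripod. The number of disagreements is then odd, so $\nu(D)=0$. Each $S_i$ lies on the $i$-th leg at distance $2e$ from $J$. By (∗∗) and Lemma 2, within $H$ the curve $E_i$ splits only in the interior of $S_i$. This gives (g).

If $J$ has positive length, the number of disagreements is even, so $\nu(D)>0$. At each end of $J$, at most one $J_i$ extends beyond $J$. Hence $J_1=J$ and $S_1=S_2\cap S_3$. All three curves split in the interior of $S_1$. By (∗∗), only $E_i$ splits on the edges of $S_i\setminus S_1$.

If $\nu_1<\nu_2$, then $S_2$ and $S_3$ extend $S_1$ at opposite ends, which gives (h.i). If $\nu_1=\nu_2$, then $S_1=S_2\subset S_3$, and by Lemma 14 the midpoints of $S_1$ and $S_3$ are at distance $\delta$. This gives (h.ii). ∎

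### 4.3 Proof of Theorem 7

Contracting the edges of length zero in Table 1 gives Table 2. Here one uses that, for $e>0$, the tails in (c), (d), (e), (f.ii) and (g) are attached by edges of positive length. Requiring all lengths to vanish gives the criterion for good reduction, in view of (8).

It remains to realize the types. The $\nu_i$ can be prescribed freely in the value group. Changing the sign of one $c_i$ interchanges (g) and (h). This realizes all types listed under (a)–(d) and (g).

For `2e`, `2m`, `0nne` and `0nnm`, take $\nu_1=\nu_2\le0<\nu_3$ such that $c_1/c_2$ does not reduce to 1. Then $\theta=0$ by Proposition 9(2), which is proved independently below.

For the last four types, fix $L_1$ and $L_2$ with $\nu_3>12e$. Choose $L_3$ at distance at least $4e$ from $L_1\cup L_2$, with projection an end of $S_3$. This gives (f.ii) with $\delta=N_3/2$, hence `0nee` and `0nmm`. Finally, choose $L_3$ to meet $L_1\cup L_2$ in a proper terminal subsegment of $L_1\cap L_2$ of length at least $4e$. This gives (h.ii) with $\delta=(N_3-N_1)/2>0$, hence `2n` and `CAVE`. ∎

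### 4.4 Proof of Theorem 8

Let $\bar E_i$ be the reduction of $E_i$.

(1) If $V$ moves $Z$, then $Z\to\bar E_i$ has degree 1. Otherwise it has degree 2, and there are two possibilities. Either $\sigma_i$ acts trivially on $Z$, the map is the Frobenius, and $j(Z)^2=\bar\jmath_i$. Or $\sigma_i$ acts freely, the map is the dual of the Frobenius, and $j(Z)=\bar\jmath_i^{\,2}$.

In cases (a), (b), (h), and in (c) for $i=2$, the point $S_i$ is an end of another shadow $S_j$ of positive length. Then $\sigma_i$ moves the edges above $S_j$, so it acts non-trivially on $Z$. In the remaining cases, the description of $H$ in Section 4.2 shows that $\sigma_i$ fixes a node on $Z$, so it does not act freely.

(2) Here $S_1=S_2=\{\xi\}$. The double covers $\bar E_1,\bar E_2\to\mathbb P^1_k$ are separable, and $Z$ is their normalized fiber product. Write them as $y_i^2+y_i=g_i$. The curve $y^2+y=g_1+g_2$ has genus $g(Z)-2$.

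Suppose that $\nu_1\in\{0,12e\}$. Then $\bar E_1$ and $\bar E_2$ are ordinary. We may take each $g_i$ with two simple poles, at the reductions of the branch points. The curve $y^2+y=ax+b/x$ has $j$-invariant $(ab)^{-2}$.

If $g(Z)=2$, then $g_1+g_2$ has one pole. So $g_1$ and $g_2$ have the same poles, and the same polar part at one of them. If $g(Z)=3$ and $\nu_1=0$, the poles are the three directions from $\xi$ towards the $L_i$. If $g(Z)=3$ and $\nu_1=12e$, they are the two directions along $J$. This gives the first three rows.

Now let $0<\nu_1<12e$, and put $r=r_1$. For $i=1,2$ define $M_i$ and $X_i$ by
$$M_1=q_3/q_2,\qquad M_2=q_3/q_1,\qquad M_i=m_i+\pi_iX_i .$$
By Lemmas 1 and 3, the Gauss valuation of $M_i-m_i$ at $\xi$ is
$$(3r-e)-(e-r)+2(e-r)=2r=\nu(\pi_i).$$
Both curves are supersingular, so all branch points lie in one direction from $\xi$, which we call $\infty$. By Lemma 3, the two zeros of $X_i$ lie in a single other direction. Hence $X_i$ reduces to $x_i^2$ for an affine coordinate $x_i$ on $\mathbb P^1_k$.

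By (3), $\psi_i(M_i)/\pi_i^4$ reduces to $X_i^4+X_i$. So the points of order 3 of $\bar E_i$ lie above $x_i\in\mathbb F_4$. The same is true for $y^2+y=x^3$, and every affine substitution over $\mathbb F_4$ lifts to an automorphism of this curve. Therefore $\bar E_i$ is $y_i^2+y_i=x_i^3$.

It remains to relate $x_1$ and $x_2$. The forms $q_3-M_1q_2$ and $q_3-M_2q_1$ have a common root, so their resultant vanishes. Put $v_i=M_i^2-1$ and $f_i=\psi_i(M_i)$, and let $W=\Psi(M_1,M_2)-f_1-f_2$, with $\Psi$ as in Lemma 12 for $l=3$. The vanishing of the resultant reads
$$(W+2v_1v_2)^2=4(v_1^2-f_1)(v_2^2-f_2).$$
At $\xi$ we have $\nu(v_i)=3r$ and $\nu(f_i)=8r$. Since $r<e$, it follows that $\nu(W(W+4v_1v_2))>16r$ and $\nu(4v_1v_2)>8r$. Hence $\nu(W)>8r$. By (7), modulo terms of valuation greater than $8r$,
$$\psi_3(M_1M_2)\equiv\psi_1(M_1)+\psi_2(M_2).$$

To the same precision, (3) gives $\psi_i(m_i+T)\equiv T^4+u_i^2T$ for $\nu(T)\ge2r$, and this expression is additive in $T$. Lemma 13 gives $\nu(m_1m_2-m_3)\ge2r$ and $\nu(u_1^2+u_2^2+u_3^2)>6r$. On substituting, the fourth powers cancel and we are left with
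$$\psi_3(m_1m_2)+\pi_2^3\pi_1X_1+\pi_1^3\pi_2X_2\equiv0 .$$
Divide by $\pi_1^3\pi_2$, reduce, and take the square root. This gives $x_2=\omega x_1+\beta$. ∎

### 4.5 Proof of Proposition 9

(1) If $\theta<8r_1$, then all 48 roots of $\Phi$ have valuation $\theta$, by (8).

Otherwise $S_1=S_2$, and all roots of $\psi_1$ and $\psi_2$ are admissible. Replacing $m_3$ by any other root of $\psi_3$ changes it by an element of valuation at least $2r_3$. Each linear factor of $\psi_2(m_1m_3)$ and of $\psi_1(m_2m_3)$ has valuation at least $2r_1$, so these values change by elements of valuation at least $6r_1+2r_3$. By Lemma 12, the 32 roots $\alpha$ of $\Phi$ with $l\in\{1,2\}$ therefore satisfy $\min\{\nu(\alpha),6r_1+2r_3\}=\theta$. Hence so does the 24th smallest of all 48.

(2) Modulo $u_3$ we have
$$\psi_2(m_1m_3)=\psi_2(m_1m_3)-\psi_1(m_1)\equiv8c_2m_1\,(m_3-c_1/c_2),$$
and $8c_2m_1$ is a unit. Hence $\theta=\min\{2r_3,\nu(m_3-c_1/c_2)\}$. The roots of $\psi_3$ differ by elements of valuation at least $2r_3$, which gives the first formula.

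Since $S_1=S_2$, this formula also holds with $c_1$ and $c_2$ interchanged. Finally, $\nu(8c_1)=\nu(8c_2)=\nu_1/2\le0<\nu(8c_3)$. So each of the four factors of $\Xi$ with $l\ne3$ has valuation $2\nu_1$, and
$$\nu(\Xi)=12\nu_1+\nu(\psi_3(c_1/c_2))+\nu(\psi_3(c_2/c_1)).$$
The second formula follows. ∎
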